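\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exampleintro}[theoremintro]{Example}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}
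\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Degrees of totally real pencils on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pencil of real plane curves is totally real for a smooth real plane curve $X$ if its members meet $X$ in real points only. Such a pencil certifies that $X$ is dividing. Kummer and Shaw proved that every dividing plane curve has one, and asked how large its degree has to be.

We show that this degree can be bounded in terms of the degree $d$ of $X$ if and only if $d\le 6$. For $d\le 6$ the optimal bound is $\max(1,d-2)$. For every $d\ge 7$ and every $k$, we construct a smooth dividing curve of degree $d$ which has a non-real point in common with every real curve of degree at most $k$. We also give an explicit bound, in all degrees, for curves whose real locus has winding number at least $d-2$ around some point. This hypothesis cannot be relaxed to $d-4$.
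\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset\PP^2$ be a smooth curve of degree $d$ over $\RR$. It is called \emph{dividing} if $X(\CC)\setminus X(\RR)$ is disconnected. We call a real form \emph{totally real} on $X$ if all its zeros on $X$ are real, and we call a pencil of real forms totally real if all its nonzero members are. Rokhlin \cite{Rok78} used such pencils as certificates: a curve which has one is dividing. For abstract curves and maps to $\PP^1$, the converse is a theorem of Ahlfors \cite{Ahl50}. Fiedler-Le Touz\'e \cite{FLT13} asked for the converse in the plane, and Kummer and Shaw proved it.

\begin{theorem*}[{\cite[Th.~1.6]{KS20}}]
Let $X\subset\PP^2$ be a smooth dividing curve. Then in every sufficiently large degree there is a totally real pencil for $X$ without base points on $X$.
\end{theorem*}

The proof gives no information on the degree, so we are led to two invariants.

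\begin{definition*}
For a smooth dividing curve $X\subset\PP^2$, let $\kappa(X)$ be the least degree of a totally real pencil for $X$. Let $\kappa_0(X)$ be the least degree of a totally real pencil without base points on $X$.
\end{definition*}

In the definition of $\kappa(X)$, base points on $X$ are allowed, and they are necessarily real. The two invariants differ at most by a factor depending on $d$, see Lemma~\ref{lem:basepoints}.

Kummer and Shaw asked how small the degree in their theorem can be taken \cite[Question~3.6]{KS20}. In the cases settled so far, the answer is small. Curves with a nest of maximal depth have $\kappa=1$. For $M$-curves one has $\kappa\le d-2$, see Gabard \cite{Gab12,Gab13}. For dividing $(M-2)$-curves, Manzaroli \cite{Man26} proved $\kappa\le d-3$, after Fiedler-Le Touz\'e \cite{FLT13} had treated two classes of sextics. The lower bounds of \cite{Man24} exclude degrees up to $r/d$, where $r$ is the number of connected components of $X(\RR)$, and this number is less than $d$. Our main result determines the worst case in every degree.

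\begin{theoremintro}[see Sections~\ref{sec:small} and~\ref{sec:seven}]\label{thm:A}
Let $X$ range over the smooth dividing plane curves of degree $d$.
\begin{enumerate}
\item If $d\le 6$, then the maximum of $\kappa(X)$ is $\max(1,d-2)$, and $\kappa_0(X)$ is bounded.
\item If $d\ge 7$, then $\kappa(X)$ and $\kappa_0(X)$ are unbounded.
\end{enumerate}
\end{theoremintro}

Both parts come from more precise statements. To formulate them, orient $X(\RR)$ as the boundary of one of the two halves of $X(\CC)$. The projection from a real point outside $X$ induces a map $X(\RR)\to\PP^1(\RR)$. The \emph{winding number} $\omega(X)$ is the largest absolute value of the topological degree of such a map. We have $\omega(X)\le d$ and $\omega(X)\equiv d \pmod 2$, and $\omega(X)=d$ holds exactly for hyperbolic curves.

\begin{theoremintro}[see Section~\ref{sec:large}]\label{thm:B}
Let $X$ be a smooth dividing plane curve of degree $d$ such that $X(\RR)$ has $r$ connected components. If $\omega(X)\ge d-2$, then
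\[
\kappa_0(X)\le 1+\frac{r-\lceil d/2\rceil}{2}.
\]
\end{theoremintro}

At the next value of the winding number there is no bound at all, even if one only asks for a single totally real form.

\begin{theoremintro}[see Section~\ref{sec:seven}]\label{thm:C}
Let $d\ge 7$ and $k_0\ge 1$. There is a smooth dividing plane curve $X$ of degree $d$ on which no form of degree $1,\dots,k_0$ is totally real. It can be chosen such that $\omega(X)\ge d-4$ and $X(\RR)$ has $\lceil d/2\rceil+2d-6$ connected components.
\end{theoremintro}

The closest earlier result is due to Baldi, Kummer and Plaumann \cite{BKP25}. They consider the least $N$ such that every real divisor class of degree $N$ on an abstract curve contains an effective divisor with real support. They show that $N$ is unbounded in each topological type with $0<r<g$, where $g$ is the genus. We use their specialization principle \cite[proof of Th.~3.2.1]{BKP25}: when ovals shrink to isolated nodes, divisors supported on these ovals are forced into the nodes.

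Their theorem does not apply to our problem, in which only multiples of the class of a line occur. The obvious degeneration in the plane does not help either. If the two halves of $X$ tend to conjugate curves $Y$ and $\overline Y$ meeting in real points, then the equation of $\overline Y$ cuts out on $Y$ a multiple of the line class which is supported on those points. Instead, we let $X$ tend to the union of a double conic and a second dividing curve $W$. A totally real form on $X$ then yields a totally real form on $W$ with prescribed values along the conic. For suitable $W$, these values can be attained only if $2^{d-2}=(d-2)^2$. This equation holds for $d=6$ and fails for all $d\ge 7$.

\begin{exampleintro}[see Section~\ref{sec:example}]\label{ex:D}
There is an explicit family, defined over $\QQ$, of dividing curves of degree $7$ on which $\kappa$ is unbounded. Their real loci consist of a pseudoline and eleven empty ovals. These are $(M-4)$-curves, so the bounds of Gabard and Manzaroli have no analogue for the next possible number of components.
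\end{exampleintro}

\subsection{Organization}
Section~\ref{sec:prelim} fixes conventions and compares $\kappa$ with $\kappa_0$.

Section~\ref{sec:upper} contains the upper bounds. We recall Rokhlin's formula in Section~\ref{sec:winding} and study a pencil of lines in Section~\ref{sec:lines}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:large}, and Theorem~\ref{thm:A}~(i) in Section~\ref{sec:small}.

Section~\ref{sec:lower} contains the lower bounds and is independent of Section~\ref{sec:upper}. We construct the curves in Section~\ref{sec:doubling} and compute limits of totally real forms in Section~\ref{sec:limits}. Theorem~\ref{thm:C} and Theorem~\ref{thm:A}~(ii) are proved in Section~\ref{sec:seven}.

Section~\ref{sec:example} gives the equations for Example~\ref{ex:D}.

\subsection{Notations and preliminaries}\label{sec:prelim}
A \emph{form} is a homogeneous polynomial in $x_0,x_1,x_2$. For a complex polynomial $f$, the polynomials $\bar f$, $\re f$ and $\im f$ are formed coefficientwise. We write $\HH$ for the open upper half-plane. Every section of $\cO_X(k)$ on a smooth plane curve $X$ is the restriction of a form of degree $k$.

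Let $X$ be a smooth real plane curve of degree $d$ and genus $g=\binom{d-1}{2}$. Its real locus consists of ovals and, if $d$ is odd, one pseudoline. We call $X$ an \emph{$(M-j)$-curve} if $X(\RR)$ has $r=g+1-j$ components. If $X$ is dividing, then $j$ is even. In that case we denote the two components of $X(\CC)\setminus X(\RR)$ by $X^+$ and $X^-$, and we give $X(\RR)$ the \emph{complex orientation}, as the boundary of $X^+$.

A real form $W$ of degree $m$ is \emph{hyperbolic} with respect to $a\in\PP^2(\RR)$ if $W(a)\neq0$ and $W$ has only real zeros on each real line through $a$. A smooth hyperbolic curve is dividing and has $\lceil m/2\rceil$ real components. Its halves are the preimages of the two half-planes under the projection from $a$. By a theorem of Nuij \cite{Nui68}, every hyperbolic form is a limit of strictly hyperbolic ones, that is, of forms with simple zeros on all these lines. Strict hyperbolicity is an open condition. Hence every form which is hyperbolic with respect to $a$ is a limit of such forms defining smooth curves.

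\begin{lemma}\label{lem:basepoints}
Let $X$ be a smooth dividing plane curve of genus $g$. Then
\[
\kappa(X)\le\kappa_0(X)\le(2g+1)\,\kappa(X).
\]
\end{lemma}
\begin{proof}
The first inequality is clear. Let $G_0,G_1$ span a totally real pencil of degree $k$. The divisor of $G_0+iG_1$ on $X$ is $B+D$. Here $B$ is the base divisor, which is supported on $X(\RR)$, and $D\ne0$ is a non-real fibre of $G_0/G_1$. So $D$ lies in one half, say in $X^-$.

Put $N=2g+1$, and move $NB$ to a nearby effective divisor $B'$ supported on $X^-$. The line bundles $\cO_X(Nk)(-B')$ have degree greater than $2g-2$, so their spaces of sections form a vector bundle as $B'$ varies. For $B'$ close to $NB$ there is therefore a section whose divisor is close to $ND$. This gives a complex form $G$ of degree $Nk$ all of whose zeros on $X$ lie in $X^-$.

The function $\bar G/G$ is holomorphic and nonconstant on $X^+$, and it has modulus $1$ on $X(\RR)$. By the maximum principle and by symmetry, it has modulus $1$ nowhere else. Hence $\re G$ and $\im G$ span a totally real pencil without base points on $X$.
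\end{proof}

\section{Upper bounds: complex orientations and interpolation}\label{sec:upper}
Throughout this section, $X$ is a smooth dividing plane curve of degree $d$ with $r$ real components.

\subsection{Winding numbers}\label{sec:winding}
Fix an orientation of the unit sphere $S\subset\RR^3$. The preimage of $X(\RR)$ in $S$ is an oriented curve. On its complement there is a locally constant function $\ind$ which increases by $1$ when the curve is crossed from right to left. It is unique up to a constant, and we normalize it by $\ind(-z)=-\ind(z)$. Thus $\ind^2$ is a function on $\PP^2(\RR)\setminus X(\RR)$. We use the complex orientation formula of Rokhlin and Mishachev in the form given by Viro.

\begin{theorem}[{\cite{Rok78,Vir96}}]\label{thm:rokhlin}
We have $\sum_U\chi(U)\ind(U)^2=d^2/4$, where $U$ runs through the connected components of $\PP^2(\RR)\setminus X(\RR)$.
\end{theorem}

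Let $G$ be a complex form with finitely many zeros in $\PP^2(\RR)$, none of them on $X$. We write $\wind(G)$ for the degree of the map $G/\bar G$ from $X(\RR)$ to the unit circle. For a zero $z\in S$, let $\deg_zG$ be the local degree of $G\colon S\to\CC$. The product $\ind(z)\deg_zG$ takes the same value at $z$ and $-z$.

\begin{lemma}\label{lem:wind}
Let $G$ be as above, of degree $k\geq1$.
\begin{enumerate}
\item We have $\wind(G)=2\sum_z\ind(z)\deg_zG$, where $z$ runs through the zeros of $G$ in $\PP^2(\RR)$.
\item If $|\wind(G)|=dk$, then $\re G$ and $\im G$ span a totally real pencil without base points on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\wind(G)$ is the winding number of $G$ along the preimage of $X(\RR)$ in $S$. This curve is the boundary of the $2$-chain with multiplicities $\ind$, which gives (i).

In (ii), the function $G/\bar G$ is nonconstant and takes every value of modulus $1$ at least $dk$ times on $X(\RR)$. So each member of the pencil has $dk$ real zeros on $X$, and by B\'ezout's theorem it has no others. A base point on $X$ would be a real zero of $G$ on $X$, which we excluded.
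\end{proof}

Applying (i) to a linear form, we see that the projection from a real point $a\notin X$ has degree $\pm2\ind(a)$ on $X(\RR)$. Therefore $\omega(X)=2\max|\ind|$.

\subsection{A pencil of lines}\label{sec:lines}
Assume now that $d\ge3$ and that the projection from a real point $a\notin X$ has degree $\pm(d-2)$ on $X(\RR)$. After moving $a$ slightly, we may assume that it lies on no bitangent and on no inflectional tangent.

An oval surrounding $a$ contributes $\pm2$ to the degree, and a pseudoline contributes $\pm1$. We call these components \emph{essential}. The other ovals contribute $0$. Some real line through $a$ contains a non-real point of $X$, because otherwise the degree would be $\pm d$. So the absolute values of the contributions add up to exactly $d-2$. It follows that there are $\lceil d/2\rceil-1$ essential components, and that every real line through $a$ meets them in at least $d-2$ points. We denote the remaining ovals by $E_1,\dots,E_n$, where
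\begin{equation}\label{eq:n}
n=r-\lceil d/2\rceil+1.
\end{equation}

Choose coordinates in which $a=(0:0:1)$ and the line $x_0=0$ contains a non-real point of $X$. Put $t=x_1/x_0$ and $y=x_2/x_0$. Name the halves so that $t\colon X(\RR)\to\PP^1(\RR)$ has degree $+(d-2)$. The next lemma is a version of Fiedler's rule \cite{Fie83} that orientations alternate along a pencil of lines.

\begin{lemma}\label{lem:sheet}
There is a continuous function $\varphi$ on $\HH\cup\RR$, holomorphic on $\HH$ and of growth $O(1+|t|)$, and there are points $b_j=(t_j,y_j)$ inside the ovals $E_j$, with distinct $t_j$, with the following properties. Put
\[
\Pi(t)=\prod_{j=1}^n(t-t_j),\qquad \varepsilon_j=-\sgn\Pi'(t_j).
\]
Then, possibly after replacing $y$ by $-y$:
\begin{enumerate}
\item $n$ is odd, and $\Pi\cdot\im\varphi\ge0$ on $\RR$;
\item $\varphi$ is real and analytic on an interval around $t_j$, and $\sgn(\varphi(t_j)-y_j)=\varepsilon_j$;
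\item $E_j$ bounds a disc in the $(t,y)$-plane which meets no other component, and its complex orientation is counterclockwise if and only if $\varepsilon_j=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n_+$ and $n_-$ be the numbers of sheets of $X^+$ over $\HH$ and over $-\HH$ under the map $t$. Then $n_+-n_-=d-2$. By conjugation, $n_-$ is also the number of sheets of $X^-$ over $\HH$, so $n_++n_-=d$. Thus $X^-$ has exactly one sheet over $\HH$. It is the graph of a holomorphic function $y=\varphi(t)$. Since $a\notin X$, the equation $F(t,y)$ of $X$ is monic of degree $d$ in $y$. Hence $\varphi$ extends continuously to $\RR$ and has the stated growth.

For real $t$, the polynomial $F(t,\cdot)$ has at most one pair of non-real roots. If there is such a pair, then one of its two points lies in the open set $X^-$, and so it is $\varphi(t)$. By the choice of $a$, over each real critical value of $t$ exactly two real roots merge, and they become non-real on one side. So the critical values cut $\PP^1(\RR)$ into intervals of two alternating kinds. Over the first kind, all roots are real. Over the second kind, $\varphi$ is non-real. The point $\infty$ lies in an interval of the second kind, and at each critical value $\varphi$ is one of the two merging roots.

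Let $I=[\alpha,\beta]$ be an interval of the first kind. At its endpoints we have
\[
\varphi(t)=\varphi(\alpha)+c\sqrt{t-\alpha}+\cdots,\qquad
\varphi(t)=\varphi(\beta)+c'\sqrt{\beta-t}+\cdots,
\]
with real $c,c'\neq0$ and with square roots which are positive inside $I$. Each of the two constants is positive exactly when $\varphi$ is the larger of the two merging roots. Continuing through $\HH$, we find that $\im\varphi$ has the sign of $c$ to the left of $I$ and the sign of $-c'$ to the right of $I$. The order of the real roots does not change inside $I$. Therefore $\im\varphi$ changes sign across $I$ if and only if $\varphi$ merges with the same neighbouring root at both ends.

In that case the graphs of these two roots form an oval bounding an empty disc in the $(t,y)$-plane, so this oval is one of the $E_j$. Conversely, $t$ has a critical point on each $E_j$, so the graph of $\varphi$ over some interval $I_j$ of the first kind lies on $E_j$. A line through $a$ meets $E_j$ in at most two points, so $\varphi$ merges with the same root at both ends of $I_j$. Thus $\im\varphi$ changes sign exactly across $I_1,\dots,I_n$.

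Choose $t_j$ in the interior of $I_j$, and choose $y_j$ strictly between the two roots belonging to $E_j$. As $t\to\pm\infty$, the quotient $\varphi(t)/t$ tends to one and the same non-real number. Hence the number $n$ of sign changes is odd. Replacing $y$ by $-y$ if necessary, we obtain (i). Just to the left of $I_j$, the function $\im\varphi$ has the sign of $\varphi(t_j)-y_j$, and $\Pi$ has the sign $\varepsilon_j$. This gives (ii).

Along the graph of $\varphi$ over $I_j$, the half $X^+$ lies over $-\HH$. So the complex orientation points in the direction of decreasing $t$. This is counterclockwise exactly when the graph is the upper arc of $E_j$, which proves (iii).
\end{proof}

\subsection{Curves with large winding number}\label{sec:large}
We keep the notation of Section~\ref{sec:lines} and write $n=2k-1$. Our pencil will consist of curves of degree $k$ which pass through $b_1,\dots,b_n$ and have multiplicity $k-1$ at $a$. The following lemma controls their tangents at $a$. Its proof uses the classical Hermite--Biehler argument for orthogonal polynomials.

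\begin{lemma}\label{lem:interpolation}
There are $u,v\in\CC[t]$ and $c>0$ such that $u$ is monic of degree $k-1$ with all roots in $\HH$, the degree of $v$ is at most $k$, and
\[
v(t_j)=y_j\,u(t_j)\quad(j=1,\dots,n),\qquad \im(v\bar u)=-c\,\Pi.
\]
\end{lemma}
\begin{proof}
For $k=1$ take $u=1$ and $v=y_1-i(t-t_1)$. Let $k\ge2$, and consider the linear functional
\[
\Lambda(h)=\sum_{j=1}^n\frac{y_j\,h(t_j)}{\Pi'(t_j)}\qquad(h\in\CC[t]).
\]
Let $h\neq0$ be a real polynomial of degree at most $n-3$ which is nonnegative on $\RR$. The function $h\varphi/\Pi$ is holomorphic on $\HH$, it is $O(|t|^{-2})$ at infinity, and it has at most simple poles at the $t_j$. By Cauchy's theorem, its principal value integral over $\RR$ is $\pi i$ times the sum of the residues. Taking imaginary parts, we get
\[
\Lambda(h)=\frac1\pi\int_\RR\frac{h\,\im\varphi}{\Pi}\,dt+\sum_{j=1}^n h(t_j)\,\frac{y_j-\varphi(t_j)}{\Pi'(t_j)}.
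\]
By Lemma~\ref{lem:sheet}, the integrand is nonnegative and all the fractions in the sum are positive. Hence $\Lambda(h)>0$. Since $n-3=2(k-2)$, the form $(f_1,f_2)\mapsto\Lambda(f_1\bar f_2)$ is positive definite on polynomials of degree at most $k-2$.

We can therefore choose real monic polynomials $P$ and $\tilde P$, of degrees $k-2$ and $k-1$, with $\Lambda(Pf)=\Lambda(\tilde Pf)=0$ whenever $\deg f\le k-3$. Put $u=\tilde P-iP$. Let $\tau$ be a root of $u$, and write $u=(t-\tau)u_1$. Since $\bar u_1-P$ has degree at most $k-3$, we have
\[
\Lambda(t\,u_1\bar u_1)-\tau\,\Lambda(u_1\bar u_1)=\Lambda(u\bar u_1)=\Lambda(uP)=\Lambda(\tilde PP)-i\Lambda(P^2).
\]
Comparing imaginary parts gives $\im\tau=\Lambda(P^2)/\Lambda(u_1\bar u_1)>0$.

Let $v$ be the polynomial of degree at most $n-1$ with $v(t_j)=y_ju(t_j)$ for all $j$. For any $f$ of degree at most $n-1$, the sum $\sum_jf(t_j)/\Pi'(t_j)$ is the coefficient of $t^{n-1}$ in $f$. Thus the equations $\Lambda(ut^l)=0$ for $l=0,\dots,k-3$ show successively that $\deg v\le k$. In the same way, the coefficient of $t^k$ in $v$ is $\Lambda(uP)$. The polynomial $\im(v\bar u)$ has degree at most $n$ and vanishes at all $t_j$. Its coefficient of $t^n$ is $\im\Lambda(uP)=-\Lambda(P^2)$. So we may take $c=\Lambda(P^2)$.
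\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $\omega(X)=d$, then $X$ is hyperbolic, $r=\lceil d/2\rceil$ and $\kappa_0(X)=1$. This includes the cases $d\le2$. Otherwise we are in the situation of Section~\ref{sec:lines}, and by \eqref{eq:n} the asserted bound equals $k$. Let $G$ be the form of degree $k$ obtained by homogenizing $u(t)y-v(t)$. We will show that $\wind(G)=dk$, so that Lemma~\ref{lem:wind}~(ii) applies.

At a real zero of $G$ other than $a$, the homogenization of $\im(v\bar u)=-c\Pi$ in degree $n$ vanishes. So the real zeros of $G$ are $b_1,\dots,b_n$ and, if $k\geq2$, the point $a$. None of them lies on $X$. Orient $S$ so that $(t,y)$ is a positive chart on the hemisphere $x_0>0$, and lift the $b_j$ to this hemisphere.

The lowest order term of $G$ at $a$ is a product of $k-1$ factors $x_1-\tau x_0$ with $\tau\in\HH$. Each factor has $a$ as its only real zero, and $\wind(x_1-\tau x_0)=d-2$. By Lemma~\ref{lem:wind}~(i), the point $a$ contributes $(k-1)(d-2)$ to $\wind(G)$.

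Near $b_j$ we have $G=u\cdot(y-v/u)$, and $\im(v/u)=-c\,\Pi/|u|^2$ for real $t$. The Jacobian determinant of $(t,y)\mapsto y-v/u$ at $b_j$ is thus $-c\,\Pi'(t_j)/|u(t_j)|^2$. Hence $\deg_{b_j}G=\varepsilon_j$. By Lemma~\ref{lem:sheet}~(iii) we have $\ind(b_j)=h_j+\varepsilon_j$, where $h_j$ is the value of $\ind$ just outside $E_j$.

The essential components cut $\PP^2(\RR)$ into a disc containing $a$ and pieces of Euler characteristic $0$. Theorem~\ref{thm:rokhlin} therefore reads
\[
\frac{d^2}{4}=\frac{(d-2)^2}{4}+\sum_{j=1}^n\bigl((h_j+\varepsilon_j)^2-h_j^2\bigr),
\]
that is, $2\sum_j\varepsilon_jh_j=d-1-n$. Altogether,
\[
\wind(G)=(k-1)(d-2)+2\sum_{j=1}^n\varepsilon_j(h_j+\varepsilon_j)=(k-1)(d-2)+d-1+n=dk.\qedhere
\]
\end{proof}

\subsection{Curves of small degree}\label{sec:small}
We need two results on curves with many components. The upper bound in the first one can be found in \cite{Gab12,Gab13}. We include the short argument.

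\begin{lemma}\label{lem:M}
A plane $M$-curve $X$ of degree $d\ge3$ satisfies $\kappa(X)=d-2$.
\end{lemma}
\begin{proof}
Choose one point on each of $g$ ovals, and $d-3$ points on the remaining component. The forms of degree $d-2$ make up a space of dimension $g+d-1$, so a pencil of them vanishes at these points. A real form has an even number of zeros on each oval, counted with multiplicity. Hence each member has at least $2g+d-3=d(d-2)-1$ real zeros on $X$, and so it is totally real.

Conversely, a totally real pencil of degree $k$ induces a map to $\PP^1$ which sends $X^+$ properly onto a half-plane. This map sends each real component onto $\PP^1(\RR)$. Thus every member meets every component. This gives $dk\ge2g+1>d(d-3)$.
\end{proof}

\begin{theorem}[Manzaroli \cite{Man26}]\label{thm:manzaroli}
A dividing plane $(M-2)$-curve $X$ of degree $d\ge4$ satisfies $\kappa(X)\le d-3$.
\end{theorem}

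\begin{proof}[Proof of Theorem~\ref{thm:A}~{\rm(i)}]
For $d\le2$ we have $\kappa=1$. Let $3\le d\le6$. Since $M$-curves exist in every degree, Lemmas~\ref{lem:basepoints} and~\ref{lem:M} reduce us to proving $\kappa(X)\le d-2$.

If $d\le5$, then $\omega(X)\ge d-2$. For $d=3$ this holds by parity. For $d=4$ or $d=5$, the sum in Theorem~\ref{thm:rokhlin} would otherwise be $0$ or $1/4$, respectively. As $r\le g+1$, Theorem~\ref{thm:B} gives $\kappa(X)\le d-2$.

Let $d=6$. The cases $r=11$ and $r=9$ are covered by Lemma~\ref{lem:M} and Theorem~\ref{thm:manzaroli}. If $r\le7$, then at most seven components of $\PP^2(\RR)\setminus X(\RR)$ are discs, and all others have $\chi\le0$. The sum in Theorem~\ref{thm:rokhlin} equals $9$, so $|\ind|\ge2$ somewhere. Hence $\omega(X)\ge4$, and Theorem~\ref{thm:B} gives $\kappa(X)\le3$.
\end{proof}

\section{Lower bounds: degeneration to a double conic}\label{sec:lower}
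In this section we fix the conic $C$ with equation and parametrization
\[
Q=x_0x_2-x_1^2,\qquad \nu(t)=(1,t,t^2).
\]
Every real polynomial of degree at most $2k$ can be written as $G\circ\nu$ for a real form $G$ of degree $k$.

\subsection{Doubling a conic}\label{sec:doubling}
Let $W$ be a real form of degree $m$ which defines a smooth dividing curve, also denoted by $W$. Assume that $W$ meets $C$ in $2m$ distinct non-real points. Let $\nu(p_1),\dots,\nu(p_m)$ be those which lie in $W^+$. After scaling $W$, we have
\[
W\circ\nu=\psi\bar\psi,\qquad\text{where }\psi(t)=\prod_{j=1}^m(t-p_j).
\]
Choose distinct real numbers $s_1,\dots,s_{2m+4}$, and put $\sigma(t)=\prod_l(t-s_l)$. There is a polynomial $R\in\CC[t]$ of degree at most $m+4$ with
\begin{equation}\label{eq:R}
R\bar\psi-\bar R\psi=2i\sigma.
\end{equation}
Indeed, $R\mapsto\im(R\bar\psi)$ maps a real vector space of dimension $2m+10$ to one of dimension $2m+5$. As $\psi$ and $\bar\psi$ are coprime, the kernel consists of the products of $\psi$ with real polynomials of degree at most $4$. So the map is surjective. Note that \eqref{eq:R} gives
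\begin{equation}\label{eq:Rp}
R(p_j)=2i\,\sigma(p_j)/\bar\psi(p_j)\neq0.
\end{equation}

Choose real forms $A$ and $B$ of degrees $m+2$ and $m+4$ with $A\circ\nu=-\re(R\bar\psi)$ and $B\circ\nu=R\bar R$. Put $\Theta=(x_0+x_2)^{m+4}$. For a constant $K>0$, let $X_\delta$ be the plane curve of degree $m+4$ given by
\begin{equation}\label{eq:F}
WQ^2+2\delta AQ+\delta^2B-K\delta^3\Theta=0.
\end{equation}

These curves tend to $W+2C$ as $\delta\to0$. To separate the two copies of $C$, we work in the $\PP^1$-bundle $\mathbf P$ over $\PP^2$ which is the quotient of $(\CC^3\setminus0)\times(\CC^2\setminus0)$ by
\begin{equation}\label{eq:action}
(x,\eta_0,\eta_1)\sim(\alpha x,\ \beta\eta_0,\ \alpha^2\beta\eta_1),\qquad\alpha,\beta\in\CC^*.
\end{equation}
Let $\Delta$ be a small disc with coordinate $\delta$, and define $\cX\subset\mathbf P\times\Delta$ by
\begin{equation}\label{eq:model}
Q\eta_0=\delta\eta_1,\qquad W\eta_1^2+2A\eta_0\eta_1+(B-K\delta\Theta)\eta_0^2=0.
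\end{equation}
For $\delta\neq0$, the first equation says $(\eta_0:\eta_1)=(\delta:Q)$. So the projection to $\PP^2$ identifies the fibre $\cX_\delta$ with $X_\delta$.

For $\delta=0$, either $\eta_0=0$ or $Q=0$. The first case gives a copy of $W$. In the second case the second equation of \eqref{eq:model} factors as $(\psi\eta_1-R\eta_0)(\bar\psi\eta_1-\bar R\eta_0)$. Hence
\[
\cX_0=W\cup Y\cup\overline Y,
\]
where $Y\cong\PP^1$ is parametrized by $t\mapsto(\nu(t),\psi(t),R(t))$ and $\overline Y$ is its conjugate. The curve $Y$ meets $W$ at the parameters $t=p_j$. By \eqref{eq:R}, it meets $\overline Y$ at the parameters $t=s_l$. In particular, the latter are the only real points on $Y$.

\begin{lemma}\label{lem:family}
Let $K$ be large and $\Delta$ small. Then $\cX$ is smooth and $\cX_0$ is a reduced nodal curve. For small $\delta>0$, the curve $X_\delta$ is smooth and dividing. Its real locus consists of a small deformation of $W(\RR)$, carrying the complex orientation of $W$, and one small oval near each point $\nu(s_l)$.
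\end{lemma}
\begin{proof}
The fibre $\cX_0$ is smooth away from the intersection points of its components. Consider the point of $W\cap Y$ over $\nu(p_j)$, in the chart $x_0=\eta_1=1$. Since $W$ and $C$ are transversal, the functions $Q,\eta_0,\delta$ are local coordinates on the hypersurface given by the second equation of \eqref{eq:model}. In these coordinates $\cX$ is given by
\begin{equation}\label{eq:node}
Q\eta_0=\delta.
\end{equation}
The same holds at the conjugate point.

At the point of $Y\cap\overline Y$ over $\nu(s_l)$, use the chart $x_0=\eta_0=1$ and write $\eta=\eta_1$. The first equation gives $x=(1,t,t^2+\delta\eta)$. The second one becomes
\[
(\psi\eta-R)(\bar\psi\eta-\bar R)=\delta\,(K\Theta-E),
\]
where $E$ is a real polynomial in $t,\eta,\delta$ which does not depend on $K$. Since $s_l$ is a simple root of $\sigma$, the two factors on the left are local coordinates on the $(t,\eta)$-plane. Since $\Theta(\nu(s_l))>0$, the function $K\Theta-E$ is positive at all these points once $K$ is large. So in suitable real local coordinates $\cX$ is given by $\xi_1^2+\xi_2^2=\delta$. This proves the assertions about $\cX$ and $\cX_0$, the smoothness of $X_\delta$, and the description of $X_\delta(\RR)$ as a set.

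Outside small balls around the nodes, the family is differentiably trivial, compatibly with conjugation. Inside each ball, $X_\delta$ is an annulus. The annuli at the non-real nodes join $W^+$ to $Y$ and $W^-$ to $\overline Y$. The annuli at the real nodes join $Y$ to $\overline Y$, and for $\delta>0$ each of them is cut in two by its real circle. Hence $X_\delta(\RR)$ separates the part of $X_\delta$ near $W^+\cup Y$ from the part near $W^-\cup\overline Y$.
\end{proof}

From now on, $K$ is always chosen as in Lemma~\ref{lem:family}.

\subsection{Limits of totally real forms}\label{sec:limits}
We now specialize a totally real form from $X_\delta$ to $\cX_0$. As in \cite{BKP25}, the zeros of the limit on $Y$ can only lie at the real nodes. To obtain a limit which is nonzero on every component, we first twist by $Y+\overline Y$, as is usual for limit linear series \cite{EH86}.

\begin{proposition}\label{prop:limit}
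Let $k\ge1$. Suppose that there are arbitrarily small $\delta>0$ such that some form of degree $k$ is totally real on $X_\delta$. Then there are integers $e\le k/2$ and $e_1,\dots,e_{2m+4}\ge0$ with
\begin{equation}\label{eq:degree}
\sum_l e_l=2k+em,
\end{equation}
a constant $c\in\CC^*$, and a form $H$ of degree $k-2e$ which is totally real on $W$, such that
\begin{equation}\label{eq:values}
H(\nu(p_j))=c\,\bar\psi(p_j)^{e}\prod_l(p_j-s_l)^{e_l-e}\qquad(j=1,\dots,m).
\end{equation}
\end{proposition}

Here a totally real form of degree $0$ is a nonzero constant.

\begin{proof}
Consider the pairs $(\delta,G)$ with $\delta>0$ and with $G$ a form of degree $k$ and norm $1$ which is totally real on $X_\delta$. They form a semialgebraic set whose closure meets $\delta=0$. By the curve selection lemma \cite[Prop.~8.1.13]{BCR98}, there is a real analytic arc $z\mapsto(\delta(z),G_z)$ with $\delta(0)=0$ which lies in this set for small $z>0$. After reparametrizing, we have $\delta=z^N$.

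Let $\cX'$ be the pullback of $\cX$ to a small complex $z$-disc. This is a normal surface, with singularities of type $A_{N-1}$ at the nodes of $\cX_0$. The forms $G_z$ define a real holomorphic section $G$ of the pullback of $\cO(k)$ to $\cX'$. Since $G$ is real, its divisor has the shape
\[
D+\mu_WW+\mu_Y(Y+\overline Y),
\]
where $D$ contains no component of $\cX_0$. Each branch of $D$ at a point of $\cX_0$ maps onto a neighbourhood of $z=0$. Hence each point of $D\cap\cX_0$ is a limit of points of $D$ with $z>0$, and those are real. Thus $D$ meets $\cX_0$ in real points only.

In particular, $D$ misses the node over $\nu(p_1)$. By \eqref{eq:node}, the surface $\cX'$ is given there by $Q\eta_0=z^N$. The local class group is $\ZZ/N$, generated by $Y$, and $W+Y$ is principal. Since $\mu_WW+\mu_YY$ is principal at this point, we have $\mu_Y-\mu_W=eN$ for an integer $e$. On $\cX'$, the divisor of $z$ is $W+Y+\overline Y$ and the divisor of $\eta_0$ is $NW$. Therefore
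\[
\tilde G=z^{-\mu_W}(\eta_0/\delta)^e\,G
\]
has divisor $D$. It is thus a real holomorphic section of the line bundle whose sections scale by $\alpha^k\beta^e$ under \eqref{eq:action}. Its restriction to $\cX_0$ vanishes at real points only.

On $W$, the expression $H(x)=\tilde G(x,0,1)$ is a real section of $\cO_W(k-2e)$ with only real zeros. So $k-2e\ge0$, and $H$ is given by a totally real form. On $Y$, the expression $\tilde G(\nu(t),\psi(t),R(t))$ is a section of $\cO_{\PP^1}(2k+em)$ which vanishes at most at the points $s_l$. So it equals $c'\prod_l(t-s_l)^{e_l}$ with $c'\neq0$, and \eqref{eq:degree} holds. Comparing the two expressions at the node over $\nu(p_j)$ gives
\[
R(p_j)^e\,H(\nu(p_j))=c'\prod_l(p_j-s_l)^{e_l}.
\]
Together with \eqref{eq:Rp}, this is \eqref{eq:values}.
\end{proof}

For fixed $k$ and $m$, only finitely many tuples $(e,e_1,\dots,e_{2m+4})$ can occur, because \eqref{eq:degree} forces $e\ge-2k/m$.

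\subsection{Curves of degree at least seven}\label{sec:seven}
It remains to choose $W$ and the $s_l$ so that \eqref{eq:values} has no solution of small degree. Let $m\ge3$, and put
\[
\lambda=x_2-3ix_1-2x_0,\qquad W_\infty=\lambda\bar\lambda\prod_{j=3}^m(x_2+j^2x_0).
\]
Then $\lambda\circ\nu=(t-i)(t-2i)$ and $W_\infty\circ\nu=\prod_{j=1}^m(t^2+j^2)$. The only real point of the line $\lambda=0$ is $a=(1:0:2)$.

If we replace the factor $\lambda\bar\lambda$ by $\lambda\bar\lambda-\theta x_0^2$ with $\theta>0$, we obtain a form which is hyperbolic with respect to $a$. By Section~\ref{sec:prelim}, there is thus a sequence of forms $W_n\to W_\infty$ which are hyperbolic with respect to $a$ and define smooth curves. Fix any such sequence.

The projection from $a$ is given by $\lambda/\bar\lambda$, and the real lines through $a$ correspond to the unit circle. So we can take for $W_n^+$ the part of $W_n$ where $|\lambda/\bar\lambda|<1$. At the point $\nu(t)$, this inequality means $t\in\HH$. Hence Section~\ref{sec:doubling} applies to $W_n$ for large $n$. The corresponding parameters $p_{n,j}$ can be numbered so that
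\[
p_{n,j}\longrightarrow ji\qquad(j=1,\dots,m).
\]

We choose the real numbers $s_1,\dots,s_{2m+4}$ subject to the following condition.
\begin{equation}\label{eq:independent}
\parbox{0.8\textwidth}{The numbers $\rho_l=(s_l^2+1)/(s_l^2+4)$ are multiplicatively independent modulo the subgroup of $\RR_{>0}$ generated by $2$ and $m+2$.}
\end{equation}
This can be done one number at a time, since each step excludes only countably many values. Let $X_{n,\delta}$ be the curves \eqref{eq:F} constructed from $W_n$ and these $s_l$.

\begin{theorem}\label{thm:nonexistence}
Let $m\ge3$ and $k\ge1$. For all sufficiently large $n$ there is $\delta_n>0$ such that no form of degree $k$ is totally real on $X_{n,\delta}$ for $0<\delta<\delta_n$.
\end{theorem}
\begin{proof}
Suppose not. After passing to a subsequence, Proposition~\ref{prop:limit} applies to every $W_n$, with integers $e$ and $e_l$ which do not depend on $n$. Let $H_n$ be the resulting forms of degree $k-2e$. We may rescale $H_n$ and add multiples of $W_n$ to it. So we may assume that $H_n$ has norm $1$ and is orthogonal to the multiples of $W_n$, for a fixed inner product on forms. Passing to a further subsequence, we get a limit $H_n\to H$ which is not divisible by $W_\infty$. As $W_\infty$ is a product of distinct lines, $H$ does not vanish identically on at least one of these lines.

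This line contains one of the points $\nu(\pm ji)$, which is a non-real smooth point of $W_\infty$. If $H$ vanished there, then by Hurwitz's theorem $H_n$ would have a nearby zero on $W_n$ for large $n$. This is impossible, since $H_n$ is totally real. As $H$ is real, we conclude that $H(\nu(ji))\ne0$ for some $j$. By \eqref{eq:values}, the ratios of the values $H_n(\nu(p_{n,j}))$ have finite nonzero limits. So $H(\nu(ji))\neq0$ for all $j$. Therefore $H$ and $W_\infty$ have no common component.

It follows that every common zero of $H$ and $W_\infty$ is a limit of common zeros of $H_n$ and $W_n$, and is thus real. On the line $\lambda=0$, the form $H$ can therefore vanish only at $a$. Hence its restriction to this line is a constant multiple of $\bar\lambda^{k-2e}$.

The points $\nu(i)$ and $\nu(2i)$ lie on this line. With $\bar\psi(t)=\prod_{j=1}^m(t+ji)$, we have
\[
\frac{\bar\lambda(\nu(i))}{\bar\lambda(\nu(2i))}=\frac{2i\cdot3i}{3i\cdot4i}=\frac12,
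\qquad
\frac{\bar\psi(i)}{\bar\psi(2i)}=\prod_{j=1}^m\frac{j+1}{j+2}=\frac{2}{m+2}.
\]
Divide \eqref{eq:values} for $j=1$ by \eqref{eq:values} for $j=2$, pass to the limit, and take squares of absolute values. This gives
\begin{equation}\label{eq:final}
4^{-(k-2e)}=\Bigl(\frac{2}{m+2}\Bigr)^{2e}\prod_l\rho_l^{\,e_l-e}.
\end{equation}
By \eqref{eq:independent}, we have $e_l=e$ for all $l$. Then \eqref{eq:degree} becomes $2k=(m+4)e$. So $e>0$ and $k-2e=em/2$. Taking $e$-th roots in \eqref{eq:final}, we arrive at
\[
2^{m+2}=(m+2)^2,
\]
which is false for $m\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} and Theorem~\ref{thm:A}~{\rm(ii)}]
Put $m=d-4$, and apply Theorem~\ref{thm:nonexistence} to $k=1,\dots,k_0$. For large $n$ and small $\delta>0$, no form of these degrees is totally real on $X=X_{n,\delta}$. By Lemma~\ref{lem:family}, the curve $X$ is smooth and dividing, and $X(\RR)$ has $\lceil m/2\rceil+2m+4=\lceil d/2\rceil+2d-6$ components. The projection from $a$ has degree $\pm m$ on the deformation of $W_n(\RR)$ and degree $0$ on the small ovals. So $\omega(X)\ge d-4$. This proves Theorem~\ref{thm:C}. In particular $\kappa_0(X)\ge\kappa(X)>k_0$, which proves Theorem~\ref{thm:A}~(ii).
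\end{proof}

\begin{remark}
For $m=2$, the construction yields sextics with nine ovals. In this case \eqref{eq:degree} and \eqref{eq:final} have the solution $e=e_l=1$, $k=3$. This agrees with the pencils of cubics provided by Theorem~\ref{thm:manzaroli}.
\end{remark}

\section{A degree seven example}\label{sec:example}
We carry out the construction for $m=3$ with rational coefficients. Consider the cubics
\[
W_\theta=\bigl((x_2-2x_0)^2+9x_1^2\bigr)(x_2+9x_0)-\theta\,x_0Q.
\]
For $\theta=0$ this is the form $W_\infty$ of Section~\ref{sec:seven}. It defines a triangle with vertices $a=(1:0:2)$ and $(1:\pm11i/3:-9)$, and $x_0Q$ takes the values $2$ and $40/9$ at these points. So for small $\theta>0$ the cubic $W_\theta$ is smooth and has a small oval around $a$. In particular, it is hyperbolic with respect to $a$. Its restriction to $C$ does not depend on $\theta$, and
\[
\psi(t)=(t-i)(t-2i)(t-3i).
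\]

We choose the ten numbers $s_l$ as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccc}
s_l&3&4&5&6&7&9&10&11&13&14\\ \hline
\rho_l&\frac{10}{13}&\frac{17}{20}&\frac{26}{29}&\frac{37}{40}&\frac{50}{53}&\frac{82}{85}&\frac{101}{104}&\frac{122}{125}&\frac{170}{173}&\frac{197}{200}\\ \hline
\text{prime}&13&17&29&37&53&41&101&61&173&197
\end{array}
\]
The prime in each column differs from $2$ and $5$. It occurs in the fraction above it, and it occurs in no fraction further to the left. Hence \eqref{eq:independent} holds.

Let $\sigma_0$ be the polynomial part of $\sigma/(\psi\bar\psi)$. The partial fraction expansion of this quotient shows that
\[
R(t)=i\,\psi(t)\biggl(\sigma_0(t)+\sum_{j=1}^3\frac{2\,\sigma(ji)}{\psi'(ji)\,\bar\psi(ji)\,(t-ji)}\biggr)
\]
solves \eqref{eq:R}. It has coefficients in $\QQ(i)$. So the forms $A$ and $B$ can be chosen over $\QQ$, independently of $\theta$. The polynomial $E$ in the proof of Lemma~\ref{lem:family} depends continuously on $\theta$, so one large integer $K$ serves for all small $\theta$. We obtain the curves
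\[
X_{\theta,\delta}\colon\quad W_\theta Q^2+2\delta AQ+\delta^2B-K\delta^3(x_0+x_2)^7=0.
\]

Let $\theta>0$ be small, and let $\delta>0$ be small in terms of $\theta$. By Lemma~\ref{lem:family}, $X_{\theta,\delta}$ is a smooth dividing curve of degree $7$. Its real locus consists of a pseudoline, an empty oval around $a$, and ten empty ovals along $C$. It has genus $15$ and twelve real components, so it is an $(M-4)$-curve. Theorem~\ref{thm:nonexistence} applies to every sequence $\theta_n\to0^+$, and we conclude that
\[
\lim_{\theta\to0^+}\ \liminf_{\delta\to0^+}\ \kappa(X_{\theta,\delta})=\infty.
\]

\end{document}
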